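\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\divisor}{div}

\begin{document}

\title[The fibres of the Hitchin map]{The fibres of the rank two
Hitchin map via Hecke modifications}
\author{Claude}
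\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of a theorem of Gothen and Oliveira: for
  $L$-twisted Higgs pairs of rank $2$ and fixed determinant on a curve
  of genus $g$, with $\deg(L)>0$, all fibres of the Hitchin map are
  connected, and those over non-zero points have dimension
  $\deg(L)+g-1$. The proof requires no analysis of the singularities
  of the spectral curve, and it treats the nilpotent cone directly.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth connected complex projective curve $X$ of genus $g\geq2$,
together with line bundles $L$ and $\Lambda$ of degrees $d_L$ and $d$.
We are interested in pairs $(V,\varphi)$ formed by a rank $2$ vector
bundle with $\det(V)\cong\Lambda$ and a traceless map
$\varphi\colon V\to V\otimes L$. The semistable ones have a moduli
space $\cM^\Lambda_L$, which carries the Hitchin map
\begin{align*}
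  \cH\colon \cM^\Lambda_L &\longrightarrow H^0(X,L^2)\\
  (V,\varphi) &\longmapsto \det(\varphi).
\end{align*}
A section $s$ of $L^2$ determines a spectral curve $X_s$, with equation
$\lambda^2+s=0$ in the total space of $L$. When $X_s$ is smooth and
connected, the fibre $\cH^{-1}(s)$ is a translate of the Prym variety
of $X_s\to X$ (Hitchin \cite{hitchin:1987},
Beauville--Narasimhan--Ramanan \cite{bnr:1989}). For arbitrary $s$,
Gothen and Oliveira \cite[Theorem~8.1]{gothen-oliveira:2013} obtained
the following result, and our purpose is to give a simpler proof of it
(Theorem~\ref{thm:main} below).

\begin{theorem*}
  If $d_L>0$, then $\cH^{-1}(s)$ is connected for every
  $s\in H^0(X,L^2)$, and has dimension $d_L+g-1$ for every $s\neq0$.
\end{theorem*}

The proof in \cite{gothen-oliveira:2013} is the only one we know of in
this generality. For irreducible $X_s$ it goes through the normalization
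of $X_s$, the irreducibility of the compactified Jacobian, Cook's
parabolic modules and Mumford's description of the components of a Prym
variety. For reducible $X_s$ it goes through a stratification of the
fibre. The case $s=0$ is deduced from the others, using the properness
of $\cH$ and Nitsure's theorem that the moduli space is connected.

Other arguments are available in special cases. Frenkel and Witten
\cite[Sec.~5.2.2]{frenkel-witten:2008} had dealt with irreducible nodal
spectral curves. Horn \cite{horn:2022} later treated all integral
spectral curves for $L=K_X$ and $\Lambda=\cO_X$, by studying parameter
spaces of higher order Hecke transformations on the normalization. If
the moduli space is irreducible and the general spectral curve is
smooth, connectedness follows from Zariski's main theorem
\cite[Sec.~3.2]{gothen-oliveira:2013}. This last method cannot reach
all $L$: for $L=\cO_X(p)$, with $p$ a general point, no spectral curve
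is integral.

Our proof of connectedness rests on one observation. Since $d_L>0$, the
section $s$ has a zero. There $\varphi$ is nilpotent, so its eigenlines
form a point or a projective line, and therefore \emph{the Hecke
modifications of a Higgs pair at a zero of $s$ form a connected family}.
If $s$ is not a square, any two pairs in the fibre are related by a
chain of modifications, and each link of the chain can be moved along
$X$ to a zero of $s$. If $s$ is a square, possibly zero, modifications
at a zero of $s$ raise the degree of an invariant subbundle as far as
semistability allows, and the resulting pairs are easily joined. The
dimension is computed from line bundles on spectral curves, after
dividing $\varphi$ by its divisor of zeros.

None of the tools of \cite{gothen-oliveira:2013} listed above is needed.
We quote only the existence of the moduli space, Tsen's theorem, and the
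basic properties of the Picard scheme of a curve and of the norm map. On
the other hand, we do not recover the finer descriptions of the fibres
given in \cite{gothen-oliveira:2013} and \cite{horn:2022}.

Several of the ingredients have a history. Projective lines of
modifications are the Hecke curves of Narasimhan and Ramanan
\cite{narasimhan-ramanan:1978}. They were studied inside singular
Hitchin fibres by Hwang and Ramanan \cite{hwang-ramanan:2004} and
Hitchin \cite[Sec.~3.6]{hitchin:2019}, and inside the nilpotent cone by
Hausel and Hitchin \cite[Sec.~4.2]{hausel-hitchin:2022}. We use Tsen's
theorem as Mumford \cite{mumford:1971} does for line bundles on a double
cover, and we view points of a fibre as collections of lattices, as in
Ng\^o \cite{ngo:2006}. From \cite[Sec.~7]{gothen-oliveira:2013} we borrow
the description of extensions by cocycles, and the idea of linking the
pieces of a reducible fibre through pairs with an eigenbundle of degree
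$\lfloor d/2\rfloor$. Sorting Higgs fields by their divisor of zeros is
also a known device; see \cite{hitchin:2019,horn:2022}.

The paper is arranged as follows. Sections~\ref{sec:pairs} and
\ref{sec:hecke} set up Higgs pairs and their modifications.
Connectedness is proved in Section~\ref{sec:integral} when $s$ is not a
square and in Section~\ref{sec:square} when it is.
Section~\ref{sec:dimension} computes the dimension, and
Section~\ref{sec:main} collects the results.

\section{Higgs pairs}\label{sec:pairs}

We assume from now on that $d_L>0$. The fibre of a vector bundle $V$ at
$x\in X$ is written $V|_x$, and its stalk $V_x$. Connected components of
a complex variety are the same in the Zariski and in the classical
topology, and we use both.

\begin{definition}
  An \emph{$L$-twisted Higgs pair}, or simply a \emph{pair}, is a rank
  $2$ vector bundle $V$ with a traceless map
  $\varphi\colon V\to V\otimes L$. It lies \emph{over}
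  $s\in H^0(X,L^2)$ if $\det(V)\cong\Lambda$ and $\det(\varphi)=s$. A
  subsheaf $M\subset V$ is \emph{invariant} if
  $\varphi(M)\subset M\otimes L$. The pair is \emph{semistable}
  (resp.\ \emph{stable}) if all its invariant line subbundles have
  degree at most (resp.\ less than) $\deg(V)/2$.
\end{definition}

We usually omit $\varphi$ from the notation. A pair over $s$ satisfies
$\varphi^2=-s$, by the Cayley--Hamilton theorem. Hence $\varphi$ acts on
an invariant line subbundle $M$ by a section $b\in H^0(X,L)$ with
$b^2=-s$. We write $(M,b)$ for a line bundle with such an action.

We need the following facts from Nitsure's construction
\cite{nitsure:1991}. Stability and semistability are Zariski open
conditions in families. The space $\cM^\Lambda_L$ is quasi-projective,
and a family of semistable pairs over $s$ with reduced base $T$ induces
a morphism $T\to\cH^{-1}(s)$. The points of $\cH^{-1}(s)$ are the
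$S$-equivalence classes of semistable pairs over $s$. Here two pairs are
$S$-equivalent if their graded pairs are isomorphic; the graded pair of
$V$ is $V$ itself if $V$ is stable, and is $M\oplus V/M$ if $V$ has an
invariant line subbundle $M$ of degree $d/2$.

For semistable pairs over $s$, we write $V\sim W$ if $V$ and $W$ define
points in the same connected component of $\cH^{-1}(s)$.

\section{Hecke modifications}\label{sec:hecke}

\begin{definition}
  Let $V$ be a pair and let $x\in X$. We write $U\subset_xV$ if $U$ is
  an invariant subsheaf of $V$ such that $V/U$ has length one and is
  supported at $x$.
\end{definition}

In this situation $U$ is again a pair, with the same $\det(\varphi)$ and
with $\det(U)\cong\det(V)(-x)$. The assignment
$U\mapsto U/V(-x)\subset V|_x$ identifies the pairs $U\subset_xV$ with
the eigenlines of $\varphi$ on $V|_x$. Since $W\supset_xU$ is equivalent
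to $W(-x)\subset_xU$, the pairs $W\supset_xU$ correspond in the same way
to the eigenlines of $\varphi$ on $U|_x$.

These constructions work in families. Given a family of pairs $V_t$ with
reduced base $T$, and algebraically varying points $x_t$ and eigenlines
$\ell_t\subset V_t|_{x_t}$, the quotients $V_t|_{x_t}/\ell_t$ form a
line bundle on the graph of $t\mapsto x_t$ in $X\times T$. The kernel of
the projection onto this line bundle is the family of the $U_t$.

\begin{lemma}\label{lem:key}
  Let $V$ be a pair such that $\det(\varphi)$ vanishes at $x$. Then the
  pairs $U\subset_xV$ are parametrized by a point or by $\PP^1$, and so
  are the pairs $W\supset_xV$.
\end{lemma}

\begin{proof}
  The matrix $\varphi(x)$ is nilpotent. Either it has exactly one
  eigenline, or it is zero and every line is an eigenline.
\end{proof}

\section{Connectedness for integral spectral curve}
\label{sec:integral}

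In this section $s$ is not the square of a section of $L$. A pair over
$s$ then has no invariant line subbundle, so it is stable. We first show
that a modification down and up at one point does not change the
component, and then that such steps join any two pairs.

\begin{lemma}\label{lem:move}
  If $V$ is a pair over $s$ and $V\supset_xU\subset_xW$ for some
  $x\in X$, then $V\sim W$.
\end{lemma}

\begin{proof}
  Fix $V$, and let $Y$ be the set of all triples $(x,U,W)$ with
  $V\supset_xU\subset_xW$. Without the invariance conditions such
  triples would form a $\PP^1$-bundle over the ruled surface $\PP(V)$,
  and $Y$ is Zariski closed in this bundle. Thus $Y$ is compact, and
  $(x,U,W)\mapsto W$ is a morphism $Y\to\cH^{-1}(s)$. It suffices to
  show that each connected component $C$ of $Y$ contains a triple with
  $W=V$.

  Let $X^\circ=\{x\in X\mid s(x)\neq0\}$. Over a small disc in
  $X^\circ$, the bundle $V$ is the sum $M_+\oplus M_-$ of two
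  holomorphic eigenbundles, and $Y$ consists of the four disjoint
  sections
  \[
    U=M_\pm\oplus M_\mp(-x),\qquad
    W=V\quad\text{or}\quad W=M_\pm(x)\oplus M_\mp(-x).
  \]
  So $Y\to X$ is a covering space over the connected set $X^\circ$. If
  the image of $C$ meets $X^\circ$, it therefore contains $X^\circ$
  and, being compact, is all of $X$. As $d_L>0$, we have
  $X^\circ\neq X$. In every case, then, $C$ meets the fibre $Y_{x_0}$
  over some zero $x_0$ of $s$.

  By Lemma~\ref{lem:key}, forgetting $W$ maps the compact space
  $Y_{x_0}$ onto a point or $\PP^1$, with connected fibres. Hence
  $Y_{x_0}$ is connected, and so lies in $C$. But $Y_{x_0}$ contains
  $(x_0,U,V)$ for any $U\subset_{x_0}V$.
\end{proof}

We shall use Tsen's theorem \cite[Theorem~6.2.8]{gille-szamuely:2006} in
the following form: a quadratic form in three variables over the
function field $\C(X)$ has a non-trivial zero.

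\begin{theorem}\label{thm:integral}
  If $s$ is not a square, then $V\sim W$ for all pairs $(V,\varphi)$
  and $(W,\psi)$ over $s$.
\end{theorem}

\begin{proof}
  Fix isomorphisms $\det(V)\cong\Lambda\cong\det(W)$, and trivialize $L$
  and $\Lambda$ at the generic point of $X$. Then
  $v\mapsto v\wedge\varphi v$ is a $\C(X)$-valued quadratic form on the
  two-dimensional space of rational sections of $V$. It vanishes only at
  $v=0$, since an eigenvector would span an invariant line subbundle. By
  Tsen's theorem $v\wedge\varphi v=t^2$ has a non-trivial solution
  $(v,t)$. Necessarily $t\neq0$, so we can rescale to get
  $v\wedge\varphi v=1$. Choose similarly a rational section $w$ of $W$
  with $w\wedge\psi w=1$.

  Identify the generic fibres of $V$ and $W$ by $v\mapsto w$ and
  $\varphi v\mapsto\psi w$. This identifies $\varphi$ with $\psi$,
  because $\varphi^2=\psi^2=-s$, and it induces the identity of
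  $\Lambda$. Now $V$ and $W$ are invariant subsheaves of one constant
  sheaf, and $\det(V)=\det(W)$ inside its exterior square. Let $x\in X$
  and let $z$ be a uniformizer at $x$. By the elementary divisor
  theorem, there are a basis $e_1,e_2$ of $V_x$ and a unique integer
  $n_x\geq0$ such that
  \[
    V_x=\langle e_1,e_2\rangle,\qquad
    W_x=\langle z^{-n_x}e_1,z^{n_x}e_2\rangle .
  \]
  Almost all $n_x$ vanish, and we argue by induction on $\sum_x n_x$. If
  this sum is zero, then $V=W$.

  Otherwise pick $x$ with $n_x>0$, and write
  $\varphi e_1=\alpha e_1+\gamma e_2$ in a trivialization of $L$ near
  $x$. The invariance of $W_x$ shows that $z^{2n_x}$ divides $\gamma$.
  Let $U$ and $V'$ be the sheaves which agree with $V$ away from $x$ and
  have stalks
  \[
    U_x=\langle e_1,ze_2\rangle,\qquad
    V'_x=\langle z^{-1}e_1,ze_2\rangle .
  \]
  Both are invariant, since $z^2$ divides $\gamma$ and
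  $\varphi(ze_2)\in zV_x$. Thus $V\supset_xU\subset_xV'$, and
  $V\sim V'$ by Lemma~\ref{lem:move}. Replacing $V$ by $V'$ lowers $n_x$
  by one, so $V'\sim W$ by induction.
\end{proof}

\section{Connectedness for non-integral spectral curve}
\label{sec:square}

In this section $s=-a^2$ with $a\in H^0(X,L)$, and we allow $a=0$. Put
$k=\lfloor d/2\rfloor$.

Any pair $V$ with $\det(\varphi)=s$ has an invariant line subbundle,
because $\varphi-a$ has non-zero kernel. On each such subbundle
$\varphi$ acts by $a$ or by $-a$. Let $m(V)$ be the largest degree of an
invariant line subbundle or, equivalently, of an invariant rank one
subsheaf. A pair over $s$ is semistable exactly when $m(V)\leq k$.

\begin{lemma}\label{lem:raise}
  Every connected component of $\cH^{-1}(s)$ contains the class of a
  pair $V$ with $m(V)=k$.
\end{lemma}

\begin{proof}
  Let $V$ be a pair over $s$ with $m(V)<k$. It is enough to find a
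  semistable $V'\sim V$ with $m(V')>m(V)$. Let $M\subset V$ be an
  invariant line subbundle of degree $m(V)$, let $x$ be a zero of $s$,
  and consider the invariant subsheaves
  \[
    U=M+V(-x),\qquad V'=M(x)+V(-x)
  \]
  of $V(x)$. Then $V\supset_xU\subset_xV'$, and
  $m(V')\geq\deg M(x)>m(V)$. Every pair $W\supset_xU$ lies over $s$ and
  is semistable, since $W(-x)\subset V$ gives $m(W)\leq m(V)+1\leq k$.
  By Lemma~\ref{lem:key} these pairs form a connected family, so
  $V\sim V'$.
\end{proof}

This lemma suffices for even $d$. For odd $d$ we also use the following.

\begin{lemma}\label{lem:linear}
  If two semistable pairs $V$ and $W$ over $s$ both have an invariant
  line subbundle isomorphic to $(M,b)$, then $V\sim W$.
\end{lemma}

\begin{proof}
  Both bundles are extensions of $M^{-1}\Lambda$ by $M$. Split them on
  the members of a finite affine open cover of $X$. Each pair is then
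  given by transition matrices and local Higgs fields
  \[
    \begin{pmatrix}1&\xi_{ij}\\0&1\end{pmatrix},\qquad
    \begin{pmatrix}b&\eta_i\\0&-b\end{pmatrix},
  \]
  subject only to the cocycle condition on $(\xi_{ij})$ and to
  $\eta_j-\eta_i=2b\,\xi_{ij}$. These conditions are linear in
  $(\xi,\eta)$. The line through the data of $V$ and of $W$ is therefore
  a family of pairs over $s$, with base $\C$. Its semistable locus is
  Zariski open, hence connected, and contains $V$ and $W$.
\end{proof}

\begin{theorem}\label{thm:square}
  If $s=-a^2$, then $\cH^{-1}(s)$ is non-empty and connected.
\end{theorem}

\begin{proof}
  We exhibit a non-empty connected family of semistable pairs over $s$
  which meets every component.

  \emph{Case 1: $d=2k$.} Take the family
  \begin{equation}\label{eq:split}
    (N,a)\oplus(N^{-1}\Lambda,-a),\qquad N\in\Jac^k(X).
  \end{equation}
  Its members are semistable, and every pair over $s$ with $m(V)=k$ is
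  $S$-equivalent to one of them. Now apply Lemma~\ref{lem:raise}.

  \emph{Case 2: $d=2k+1$.} Let $Z$ be a connected component of the zero
  set of $a$. Thus $Z$ is a point if $a\neq0$, and $Z=X$ if $a=0$. For
  $(N,x)\in\Jac^k(X)\times Z$, consider the pair
  \[
    U=(N,a)\oplus(N^{-1}\Lambda(-x),-a),
  \]
  whose summands both have degree $k$. Its Higgs field vanishes at $x$,
  so every line $\ell\subset U|_x$ defines a pair $W\supset_xU$ over
  $s$. Let $T$ be the set of triples $(N,x,\ell)$ such that
  \begin{enumerate}
  \item the two summands of $U$, with their Higgs fields, are not
    isomorphic;
  \item $\ell$ is the fibre of neither summand.
  \end{enumerate}
  Condition (1) is automatic if $a\neq0$. If $a=0$ it reads
  $\cO_X(x)\not\cong N^{-2}\Lambda$, which excludes at most one $x$ for
  each $N$. Hence $T$ is a $\C^*$-bundle over a non-empty Zariski open
  subset of the irreducible variety $\Jac^k(X)\times Z$, and is
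  connected. We also see that, for every $M\in\Jac^k(X)$, each of
  $(M,a)$ and $(M,-a)$ is a summand of $U$ at some point of $T$.

  The pairs $W$ parametrized by $T$ are semistable. Indeed, suppose that
  $Q\subset W$ is an invariant line subbundle of degree greater than
  $k$. Then $Q(-x)\subset W(-x)\subset U$ has degree at least $k$, so
  its projection to each summand is zero or an isomorphism. By (1), one
  projection is zero, and $Q(-x)$ is the other summand. Since it lies in
  $W(-x)$, its fibre at $x$ is $\ell$, contradicting (2).

  In particular the summands of $U$, being invariant of degree $k$, are
  subbundles of $W$. By Lemmas~\ref{lem:raise} and \ref{lem:linear}, the
  image of $T$ meets every component of $\cH^{-1}(s)$.
\end{proof}

\section{The dimension of the fibre}\label{sec:dimension}

We begin with the spectral correspondence of \cite{bnr:1989}, in the
easy case of line bundles. Recall that a reduced complex projective
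curve $C$ has a Picard scheme $\Pic(C)$, with a Poincar\'e bundle. It is
a smooth group scheme of dimension $h^1(\cO_C)$ with countably many
components, each of finite type \cite[Chapters~8 and 9]{blr:1990}. If
$\pi\colon C\to X$ is finite and flat of degree $2$, the norm
\[
  \Nm(F)=\det(\pi_*F)\otimes\det(\pi_*\cO_C)^{-1}
\]
is a homomorphism of group schemes $\Pic(C)\to\Pic(X)$, and
$\Nm(\pi^*M)=M^2$ (see \cite[Sec.~3]{hausel-pauly:2012}).

\begin{lemma}\label{lem:regular}
  Let $L'$ be a line bundle of any degree and let $s$ be a non-zero
  section of $(L')^2$. The isomorphism classes of $L'$-twisted pairs
  over $s$ with nowhere vanishing Higgs field are parametrized
  bijectively by a family whose base $P(L',s)$ is a non-empty, countable
  disjoint union of varieties of dimension $h^1((L')^{-1})$.
\end{lemma}

\begin{proof}
  Let $\pi\colon C\to X$ be the spectral curve of $s$, which is reduced
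  because $s\neq0$. Thus $\pi_*\cO_C=\cO_X\oplus(L')^{-1}$, with
  multiplication given by $-s$, and a Higgs field with $\varphi^2=-s$
  makes $V$ a module over this algebra. If $\varphi(x)\neq0$, then
  $\varphi(x)$ is not scalar, so $V$ has a frame $v,\varphi v$ near $x$.
  This says that $V$ is free of rank one over $\pi_*\cO_C$ near $x$.
  Conversely, the direct image of a line bundle on $C$ has such local
  frames, and in them
  $\varphi=\left(\begin{smallmatrix}0&-s\\1&0\end{smallmatrix}\right)$.
  Our pairs are therefore the $\pi_*F$ with $F$ in
  \[
    P(L',s)=\Nm^{-1}(\Lambda L')\subset\Pic(C).
  \]
  The image of $\Nm$ contains $\Jac(X)$, since $\Nm(\pi^*M)=M^2$. It
  also contains a line bundle of degree one, namely $\Nm(\cO_C(p))$ for
  a smooth point $p\in C$. So $\Nm$ is surjective, and its fibres have
  pure dimension $h^1(\cO_C)-g=h^1((L')^{-1})$.
\end{proof}

\begin{proposition}\label{prop:dimension}
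  If $s\neq0$, then $\cH^{-1}(s)$ is non-empty of dimension $d_L+g-1$.
\end{proposition}

\begin{proof}
  Let $V$ be a pair over $s$ and let $B\geq0$ be the divisor of zeros of
  $\varphi$. Then $2B\leq\divisor(s)$, which leaves finitely many
  possibilities for $B$, and $V$ is a point of $P(L(-B),s)$. By Serre
  duality and Riemann--Roch,
  \[
    \dim P(L(-B),s)=h^0(K_XL(-B))\leq h^0(K_XL)=d_L+g-1 .
  \]
  Passing to the semistable loci, we have covered $\cH^{-1}(s)$ by the
  images of countably many varieties of dimension at most $d_L+g-1$. As
  $\C$ is uncountable, $\dim\cH^{-1}(s)\leq d_L+g-1$.

  The stable locus of $P(L,s)$ is open and maps injectively to
  $\cH^{-1}(s)$, so equality holds if this locus is non-empty. That is
  automatic unless $s=-a^2$. In that case take any $V$ in $P(L,s)$. Its
  only invariant line subbundles are $M_\pm=\ker(\varphi\mp a)$. The map
  $\varphi+a\colon V\to M_+L$ vanishes nowhere, because $\varphi$ is
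  nowhere scalar. Hence $V/M_-\cong M_+L$, and
  \[
    \deg(M_+)+\deg(M_-)=d-d_L .
  \]
  Near a point $x$ with $s(x)\neq0$ we have $V=M_+\oplus M_-$, and
  replacing this sum by $M_+(jx)\oplus M_-(-jx)$, for any integer $j$,
  gives another point of $P(L,s)$. So we can arrange that
  $\deg(M_\pm)\leq\lceil(d-d_L)/2\rceil$. Then $V$ is stable, except
  when $d_L=1$ and $d$ is even.

  In this last case we use the family \eqref{eq:split}. Its members are
  their own graded pairs, and $N=\ker(\varphi-a)$ because $a\neq0$. Thus
  $\Jac^{d/2}(X)$ maps injectively to $\cH^{-1}(s)$, and it has dimension
  $g=d_L+g-1$.
\end{proof}

\section{Main Theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
  Let $L$ and $\Lambda$ be line bundles on $X$, with $d_L=\deg(L)>0$.
  Every fibre of $\cH\colon\cM^\Lambda_L\to H^0(X,L^2)$ is non-empty and
  connected, and $\dim\cH^{-1}(s)=d_L+g-1$ whenever $s\neq0$.
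\end{theorem}

\begin{proof}
  If $s$ is the square of a section of $L$, and in particular if $s=0$,
  the fibre is non-empty and connected by Theorem~\ref{thm:square}.
  Otherwise it is non-empty by Proposition~\ref{prop:dimension} and
  connected by Theorem~\ref{thm:integral}. The dimension is given by
  Proposition~\ref{prop:dimension}.
\end{proof}

\begin{remark}
  We have not used the connectedness of $\cM^\Lambda_L$. Since $\cH$ is
  proper \cite{nitsure:1991}, it now follows from
  Theorem~\ref{thm:main}.
\end{remark}

\begin{remark}
  The hypothesis $d_L>0$ enters Sections~\ref{sec:integral} and
  \ref{sec:square} only through the existence of a zero of $s$. It
  cannot be dropped: if $L$ has order two and $s\neq0$, then $X_s\to X$
  is a connected \'etale cover and the fibre has two components (see
  \cite{mumford:1971} and \cite[Sec.~8]{gothen-oliveira:2013}).
\end{remark}

\end{document}
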